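\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{theoprime}{Theorem}
\renewcommand{\thetheoprime}{\Alph{theoprime}$'$}
\newtheorem*{conj*}{Conjecture}
\newtheorem*{DMMpbm}{Dynamical Manin-Mumford Problem}
\theoremstyle{definition}
\newtheorem*{defi*}{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\DD}{\mathbb{D}}
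\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Ct}{\widetilde{C}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[The dynamical Manin-Mumford problem on affine surfaces]
{The dynamical Manin-Mumford problem for automorphisms of affine surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an automorphism of a normal affine surface in characteristic zero, with dynamical degree larger than one. We prove that a curve contains infinitely many periodic points of $f$ if and only if, on a finite covering of the surface, it is fixed pointwise by an involution reversing an iterate of $f$. Over number fields the same conclusion holds for points of small height. For the affine plane this was conjectured by Dujardin and Favre and recently proved by Gauthier and Zhang.

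We deduce that such curves fall into finitely many orbits unless the surface is covered by the torus, and we list them on the Markov surfaces.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper solves the following problem for all loxodromic automorphisms of affine surfaces in characteristic zero.

\begin{DMMpbm}
Given a dominant self-map $f$ of an algebraic variety, determine the irreducible subvarieties in which the preperiodic points of $f$ are Zariski dense.
\end{DMMpbm}

The model cases are the theorem of Ihara, Serre and Tate on curves in $\Gm^2$ containing infinitely many torsion points \cite{lang}, and M. Raynaud's theorem on abelian varieties \cite{raynaud}. The dynamical formulation goes back to S.-W. Zhang \cite{Z95}; see also \cite{GTZ}.

R. Dujardin and C. Favre \cite{DF} studied the problem for automorphisms of H\'enon type of $\A^2$. They proved that if a curve contains infinitely many periodic points, then the Jacobian is an algebraic number whose conjugates all have modulus one. They conjectured that such a curve is the fixed locus of an involution conjugating an iterate of $f$ to its inverse, and they established the converse implication. Their conjecture was recently proved by T. Gauthier and Y. Zhang \cite{GZ}, together with its Bogomolov-type refinement over number fields.

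\medskip

Let now $X$ be any normal affine surface. The dynamical degree of $f\in\aut(X)$ is $\lambda=\lim_n ((f^n)^*H\cdot H)^{1/n}$, where $H$ is an ample divisor on a completion of $X$, and $f$ is \emph{loxodromic} if $\lambda>1$. On $\A^2$ these are the automorphisms of H\'enon type. Other examples are the hyperbolic monomial maps of $\Gm^2$, and the pseudo-Anosov mapping classes acting on the relative character varieties of the once-punctured torus and of the four-punctured sphere \cite{bers}. In these examples $\lambda$ is irrational. The general theory of loxodromic automorphisms is due to M. Abboud \cite{Ab1}, who also studied pairs of them sharing many periodic points \cite{Ab2,Ab3}.

The Dujardin-Favre statement does not carry over verbatim, since the involution need not exist on $X$ itself (Example \ref{ex:torus}). Let us call \emph{covering} of $X$ a finite surjective morphism $Y\to X$ from an irreducible normal surface which is \'etale over the regular locus $X_\reg$.

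\begin{defi*}
An irreducible curve $C\subset X$ is a \emph{symmetry curve} of $f$ if there exist a covering $\pi:Y\to X$, an integer $n\ge1$, an automorphism $g$ and an involution $\sigma$ of $Y$ such that
$$\pi\circ g=f^n\circ\pi,\qquad \sigma g\sigma=g^{-1},$$
and $C$ is the image under $\pi$ of a curve of fixed points of $\sigma$.
\end{defi*}

\begin{mthm}\label{thm:main}
Let $f$ be a loxodromic automorphism of a normal affine surface $X$ over an algebraically closed field of characteristic zero.

An irreducible curve $C\subset X$ contains infinitely many periodic points of $f$ if and only if it is a symmetry curve of $f$.
\end{mthm}

Normality is no restriction, as automorphisms and periodic points lift to the normalization. The plane has no non-trivial covering, so for $X=\A^2$ we recover the main results of \cite{DF} and \cite{GZ}.

When $X\subset\A^r$ and $f$ are defined over $\Qb$, let $h$ be the standard height and put
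$$\hat h^\pm=\limsup_{n\to\infty}\lambda^{-n}\,h\circ f^{\pm n},\qquad \hat h_f=\hat h^++\hat h^-.$$
This is the canonical height of $f$, see \cite{kawaguchi,Ab2}. A change of embedding modifies it by a bounded factor.

\begin{theoprime}\label{thm:bogomolov}
Let $f$ be a loxodromic automorphism of a normal affine surface over $\Qb$, and let $C$ be an irreducible curve which is not a symmetry curve of $f$.

Then there exists $\e>0$ such that $\{x\in C(\Qb),\ \hat h_f(x)\le\e\}$ is finite.
\end{theoprime}

The outline of the proof is that of Gauthier and Zhang. One shows that the curves
$$C_n=\{(f^n(x),f^{-n}(x)),\ x\in C\}$$
are not Zariski dense in $X\times X$, and the involution then comes from the exchange of the two factors. Non-density follows by algebraization, as in the work of J. Xie \cite{xie}, from a relation between the B\"ottcher coordinates of $f$ and $f^{-1}$ along a branch of $C$ at infinity. The use of such relations in unlikely intersection problems goes back to M. Baker and L. DeMarco \cite{BD}.

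On a general affine surface, two obstacles prevent one from obtaining this relation as in \cite{GZ}.

First, equidistribution only shows that the Green functions $G^+$ and $G^-$ are proportional on $C$ up to a harmonic function. In \cite{GZ} this function is removed by a theorem of S. Cantat and R. Dujardin \cite{CD}, according to which slices of Julia sets of H\'enon maps are never smooth arcs. That statement is specific to the plane: it fails on the torus. Instead we apply Zhang's inequality to approximations of all the functions $\max(iG^+,jG^-)$, with $i,j$ positive integers. They all turn out to be harmonic near infinity on $C$, which forces $G^+/G^-$ to be locally constant there. This argument needs neither equidistribution nor any information on Julia sets.

Second, when $\lambda$ is irrational there is no single B\"ottcher coordinate. Near the attracting point at infinity one has $G^+=\alpha\log|z|+\beta\log|w|$ with $\alpha/\beta\notin\Q$, so a relation between $G^+$ and $G^-$ does not define an analytic hypersurface to which algebraization could be applied. We use a second archimedean place, which exchanges $\lambda$ with its Galois conjugate, to obtain a relation with integer exponents.

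\medskip

On $\Gm^2$ every torsion coset is a symmetry curve of every loxodromic monomial map. Our next result shows that this abundance occurs only on the torus and its quotients.

\begin{mthm}\label{thm:finite}
Let $f$ be a loxodromic automorphism of a normal complex affine surface which admits no covering by $\Gm^2$.

Then the irreducible curves containing infinitely many periodic points of $f$ form finitely many $f$-orbits.
\end{mthm}

We make the answer explicit for the Markov surfaces
$$\cM_\kappa=\{x^2+y^2+z^2=xyz+\kappa\}\subset\C^3 .$$
The Cayley cubic $\cM_4$ is covered by the torus, so we leave it aside.

\begin{mthm}\label{thm:markov}
Let $\kappa\ne4$. An irreducible curve of $\cM_\kappa$ contains infinitely many periodic points of a loxodromic automorphism $f$ if and only if it is fixed pointwise by an involution $\sigma$ of $\cM_\kappa$ such that $\sigma f^n\sigma=f^{-n}$ for some $n\ge1$.

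The curves which occur for some $f$ are exactly the images under $\aut(\cM_\kappa)$ of the components of
$$\{x=0\},\qquad\{x=y\},\qquad\{2z=xy\}.$$
\end{mthm}

It is natural to expect that Theorem \ref{thm:main} is a special case of the following statement.

\begin{conj*}
Let $f$ be a birational map of a complex projective surface with dynamical degree larger than one. Then any non-periodic curve containing infinitely many periodic points is a symmetry curve, where $\pi$ is now allowed to be a generically finite rational map and $g,\sigma$ are birational.
\end{conj*}

We do not prove this. Our method relies on super-attracting points for both $f$ and $f^{-1}$, and a general birational map has none.

\begin{center}$\diamond$\end{center}

In \S\ref{sec:infinity} we describe the dynamics at infinity and construct the B\"ottcher functions. The relation between them is proved over $\Qb$ in \S\ref{sec:zhang}, and over any field in \S\ref{sec:special}. In \S\ref{sec:involution} we deduce Theorem \ref{thm:bogomolov} and the direct implication of Theorem \ref{thm:main}; the converse is the object of \S\ref{sec:reversible}. Theorems \ref{thm:finite} and \ref{thm:markov} are proved in \S\ref{sec:finite} and \S\ref{sec:markov}.

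\section{Loxodromic automorphisms near infinity}\label{sec:infinity}

We work over an algebraically closed field $k$ of characteristic zero. Curves and surfaces are irreducible. For positive sequences, $a_n\asymp b_n$ means that $a_n/b_n$ is bounded away from $0$ and $\infty$.

\subsection{Adapted completions}\label{ss:adapted}
Let $f$ be an automorphism of an affine surface $X$, and let $\lambda>1$. Suppose that $X=\Xb\cap\A^r$, where $\Xb\subset\PP^r$ is a projective surface which is smooth along $\partial=\Xb\setminus X$, and that $\partial$ has simple normal crossings. Let $H$ be the divisor cut out by the hyperplane at infinity; its support is $\partial$. For $p\in\partial$, let $\fm_p$ be the maximal ideal of $\OO_{\Xb,p}$, and let $\Lambda_p$ be the group of germs at $p$ of divisors supported on $\partial$. It is free of rank $1$ or $2$.

We say that $\Xb$ is \emph{adapted} to $f$, with rate $\lambda$, if there are disjoint finite sets $P_+,P_-\subset\partial$ such that:
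\begin{enumerate}
\item[(A1)] $f^{\pm1}$ extends to a morphism $\Xb\setminus P_\mp\to\Xb$, which fixes every point of $P_\pm$ and maps $\partial\setminus P_\mp$ into $P_\pm$;
\item[(A2)] for $p\in P_\pm$, the endomorphism $M_p=(f^{\pm1})^*$ of $\Lambda_p$ has spectral radius $\lambda$;
\item[(A3)] $(f^{\pm1})^*H\ge2H$ on $\Xb\setminus P_\mp$.
\end{enumerate}
The same completion is then adapted to $f^n$, with rate $\lambda^n$.

Let $p\in P_+$. The branches of $\partial$ at $p$ are contracted to $p$, so $f^*\fm_p$ is contained in the ideal of $\partial$ and the matrix $M_p$ has positive entries. By the Perron-Frobenius theorem, $\lambda$ is a simple and strictly dominant eigenvalue of $M_p$, and $\lambda^{-n}M_p^n$ converges to a matrix with positive entries. In particular $(f^n)^*\fm_p\subset\fm_p^2$ for large $n$. The same holds for $f^{-1}$ at the points of $P_-$.

\begin{thm}[Abboud]\label{thm:abboud}
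Let $f$ be a loxodromic automorphism of a normal affine surface $X$. Then some iterate of $f$ admits an adapted completion, with rate equal to its dynamical degree.

If $X\not\simeq\Gm^2$, then $\OO(X)^\times=k^\times$, and $P_+$, $P_-$ can be taken to be single points.
\end{thm}

\begin{proof}
We indicate how to extract this from the literature. A loxodromic automorphism has infinite order and preserves no fibration. Hence, by \cite[\S1.6]{Ab1}, either $X\simeq\Gm^2$, or $\OO(X)^\times=k^\times$ and the completions of $X$ have trivial $\mathrm{Pic}^0$. In the second case, \cite[Theorem 13.19]{Ab1} (see also \cite[\S10]{Ab2}) provides a completion and two points $p_\pm$ for which an iterate of $f$ satisfies (A1) and (A2).

On $\Gm^2$, the map $f^2$ is the composition of a translation and of a monomial map, whose matrix has positive eigenvalues and two irrational eigenlines. Choose a smooth complete fan in which the four eigenrays lie in four distinct cones. Let $P_+$ (resp. $P_-$) be the two points of the associated toric surface given by the cones containing the expanding (resp. contracting) rays. A large power of the matrix sends all cones except the two contracting ones into the interior of the expanding ones. This gives (A1) and (A2).

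In both cases $\partial$ is the support of an effective very ample divisor $H$, by Goodman's theorem \cite{goodman}. The coefficients of $(f^{\pm n})^*H$ along all components of $\partial$ are $\asymp\lambda^n$, so (A3) holds for a further iterate.
\end{proof}

In the rest of this section and in the next two, we assume that an adapted completion is given, and we use nothing but (A1)--(A3).

\subsection{Iterates of a curve}
Let $C\subset X$ be a curve and $\nu:\Ct\to\Xb$ the normalization of its closure. For $n\in\Z$, let $\nu_n:\Ct\to\Xb$ be the morphism extending $f^n\circ\nu$. The non-empty finite set $\nu_n^{-1}(\partial)$ does not depend on $n$.

\begin{lem}\label{lem:growth}
For each $o\in\nu^{-1}(\partial)$ there exist $p_\pm\in P_\pm$ and $c>0$ such that for large $n$,
$$\nu_{\pm n}(o)=p_\pm\quad\text{and}\quad\ord_o(\nu_{\pm n}^*\fm_{p_\pm})\ge c\lambda^n.$$
Moreover $\deg f^{\pm n}(C)\asymp\lambda^n$. In particular $f$ has no periodic curve.
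\end{lem}

\begin{proof}
If $\nu_n(o)$ belonged to $P_-$ for all $n\ge0$, then (A3) for $f^{-1}$ would give $\ord_o\nu_n^*H\ge2\ord_o\nu_{n+1}^*H$ for all $n\geq 0$, which is impossible for positive integers. So by (A1) there are $n_0$ and $p_+\in P_+$ with $\nu_n(o)=p_+$ for $n\ge n_0$.

For any non-zero effective $A\in\Lambda_{p_+}$ we then have
$$\ord_o\nu_n^*A=\ord_o\nu_{n_0}^*(M_{p_+}^{n-n_0}A)\asymp\lambda^n.$$
Take $A=H$ and sum over $o$ to get the estimate on degrees. Take $A=\partial$ and use $\ord_o\nu_{n+1}^*\fm_{p_+}\ge\ord_o\nu_n^*\partial$ to get the other one. The case of $f^{-1}$ is symmetric.
\end{proof}

\subsection{Heights}

\begin{lem}\label{lem:height}
Suppose $k=\Qb$. There are constants $c,B>0$ such that for all $x\in X(\Qb)$ and $n\in\Z$,
$$h(f^n(x))\le c\,\lambda^{|n|}\,\hat h_f(x)+B.$$
\end{lem}

\begin{proof}
Since $\hat h^\pm\circ f=\lambda^{\pm1}\hat h^\pm$, it is enough to treat $n=0$. Let $\LL$ be a number field of definition. Below, $b_v,b'_v,b''_v,B_v$ denote non-negative constants indexed by the places of $\LL$, almost all of which vanish.

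For $p\in P_+$ choose a positive eigenvector $\Theta_p$ of $M_p$. Define an $\R$-divisor $\Theta$ with support $\partial$ by setting $\Theta=\lambda^{-1}f^*\Theta_p$ along each component contracted to $p$. Its germ at $p$ is $\Theta_p$, so $f^*\Theta=\lambda\Theta$ on $\Xb\setminus P_-$. Let $g_v$ and $\delta_v^\pm$ be Weil functions for $\Theta$ and for the subschemes $P_\pm$, see \cite{silverman}. As $P_+\cap P_-=\emptyset$, we have $\min(\delta_v^+,\delta_v^-)\le b_v$.

The sets $W_v=\{x\in X(\overline{\LL}_v),\ \delta_v^-(x)\le b_v\}$ form a bounded family in $\Xb\setminus P_-$, where $f$ is a morphism and $f^{-1}(P_+)$ contains $\partial$. By functoriality of Weil functions there is $\e>0$ such that on $W_v$,
$$g_v\circ f\ge\lambda g_v-b'_v\quad\text{and}\quad\delta_v^+\circ f\ge\e g_v-b'_v.$$
Put $b''_v=\max\{b'_v/(\lambda-1),(b_v+b'_v)/\e\}$. If $x\in W_v$ and $g_v(x)>b''_v$, then $\delta_v^+(f(x))>b_v$, so $f(x)\in W_v$, and
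$$g_v(f(x))-b''_v\ge\lambda\,(g_v(x)-b''_v).$$
This can be iterated. Now $\ell_v(x)=\log\max(1,|x_1|_v,\dots,|x_r|_v)\geq 0$ is a Weil function for $H$, and each of $\Theta$, $H$ is bounded by a multiple of the other. Hence, for some $c>0$ independent of $v$,
$$\ell_v(f^n(x))\ge c^{-1}\lambda^n(\ell_v(x)-B_v)-B_v\qquad(x\in W_v,\ n\ge0).$$
The symmetric inequality holds for $f^{-n}$ on $\{\delta_v^+\le b_v\}$, and these two sets cover $X(\overline\LL_v)$. Summing over all places yields
$$h(f^n(x))+h(f^{-n}(x))\ge c^{-1}\lambda^n(h(x)-B)-B.$$
Divide by $\lambda^n$ and let $n\to\infty$.
\end{proof}

\subsection{B\"ottcher functions along a branch}\label{ss:bottcher}
Fix a curve $C$, a point $o\in\nu^{-1}(\partial)$ and a local parameter $t$ at $o$. Replacing $f$ by an iterate, we assume that $\nu_{\pm n}(o)=p_\pm$ for all $n\ge1$.

Let $\chi(T)=\sum_j\chi_jT^j\in\Z[T]$ be the minimal polynomial of $\lambda$. By (A2) it is monic of degree $1$ or $2$. In the latter case its second root $\lambda'$ is real and irrational, and $|\lambda'|<\lambda$. A sequence $(c_n)_{n\geq 1}$ will be called \emph{$\chi$-recurrent} if $\sum_j\chi_jc_{n+j}=0$ for all $n$.

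\begin{lem}\label{lem:u}
There exist $u_\pm\in\fm_{p_\pm}$, whose divisors belong to $\Lambda_{p_\pm}$, such that:
\begin{enumerate}[(i)]
\item $U_\pm=\prod_j(u_\pm\circ f^{\pm j})^{\chi_j}$ belongs to $1+\fm_{p_\pm}$;
\item for every $n\ge1$, the functions $u_+\circ\nu_n$ and $u_-\circ\nu_{-n}$ vanish at $o$ to the same order $m_n$, and $\lambda^{-n}m_n$ has a limit $m>0$.
\end{enumerate}
\end{lem}

\begin{proof}
The space $V_\pm=\ker\chi(M_{p_\pm})\subset\Lambda_{p_\pm}\otimes\Q$ has dimension $\deg\chi$ and contains a non-zero effective divisor. Consider the linear map
$$A\longmapsto(\ord_o\nu_{\pm n}^*A)_{n\ge1}$$
from $V_\pm$ to the space of rational $\chi$-recurrent sequences. It is non-zero and intertwines $M_{p_\pm}$ with the shift. Since $\chi$ is irreducible, it is an isomorphism.

Pick a non-zero effective $A_+\in V_+$, and let $A_-\in V_-$ define the same sequence. This sequence is asymptotic to a positive multiple of $\lambda^n$. So the component of $A_-$ along the positive eigenvector is positive, and $M_{p_-}^lA_-$ is effective for large $l$. Let $u_\pm$ be a local equation of $qM_{p_\pm}^lA_\pm$, where the integer $q\ge1$ clears all denominators. Then (ii) holds and $U_\pm$ is a unit. Multiplying $u_\pm$ by a constant $a$ multiplies $U_\pm$ by $a^{\chi(1)}$. As $\chi(1)\ne0$, we can achieve (i).
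\end{proof}

The operator $(f^{\pm1})^*$ is topologically nilpotent on the completion $\hat\fm_{p_\pm}$, and $\chi(0)\ne0$. So $\chi((f^{\pm1})^*)$ is invertible on $\hat\fm_{p_\pm}$, its inverse being given by the series $1/\chi(T)\in\Q[[T]]$. We define the formal \emph{B\"ottcher functions} by
\begin{equation}\label{eq:phi}
\varphi_\pm=u_\pm\exp\left(-\chi((f^{\pm1})^*)^{-1}\log U_\pm\right).
\end{equation}
They satisfy $\prod_j(\varphi_\pm\circ f^{\pm j})^{\chi_j}=1$. When $\lambda$ is an integer this is the usual equation $\varphi_+\circ f=\varphi_+^\lambda$. Finally we set
$$w_n=\frac{\varphi_+\circ\nu_n}{\varphi_-\circ\nu_{-n}}\in k[[t]]^\times\qquad(n\ge1),$$
so that
\begin{equation}\label{eq:rec}
\prod_jw_{n+j}^{\chi_j}=1\qquad(n\ge1).
\end{equation}
In particular all $w_n$ lie in the multiplicative group generated by $w_1$ and $w_2$.

\section{Applying Zhang's inequality}\label{sec:zhang}

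We keep the notation of \S\ref{ss:bottcher}. The following proposition is the core of the paper.

\begin{prop}\label{prop:key}
Suppose that $k=\Qb$ and that $C$ contains a sequence of distinct points along which $\hat h_f$ tends to $0$.

Then every $w_n$ is constant, and is a root of unity.
\end{prop}

Its arithmetic input is the next lemma, whose proof is postponed to the end of the section.

\begin{lem}\label{lem:zhang}
Let $\Ct$ be a smooth projective curve over a number field $\LL$, let $o\in\Ct(\LL)$, and let $a,b\in\LL(\Ct)$ be non-constant. Put $\phi=[1:a:b]:\Ct\to\PP^2$, and let $\Delta$ be the pull-back by $\phi$ of the line at infinity. Suppose that $h(\phi(x))\le B$ for infinitely many $x\in\Ct(\Qb)$.

Then for every embedding $\LL\subset\C$, the function $g=\log\max(1,|a|,|b|)$ satisfies
$$\ord_o(\Delta)\,h(\phi(o))+\frac1{[\LL:\Q]}\int_{\Ct(\C)\setminus\Delta}g\,dd^cg\ \le\ 2B\deg\Delta.$$
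\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Fix a number field $\LL$ over which all our data are defined. The rational functions
$$a_n=\frac1{u_+\circ\nu_n},\qquad b_n=\frac1{u_-\circ\nu_{-n}}$$
on $\Ct$ both have a pole of order $m_n$ at $o$. By \eqref{eq:phi} and Lemma \ref{lem:growth},
\begin{equation}\label{eq:approx}
w_n=\frac{b_n}{a_n}\,\big(1+O(t^{\mu_n})\big),\quad\text{with }\mu_n\ge1\text{ and }\mu_n\to\infty.
\end{equation}

\smallskip
{\bf Step 1}: two estimates.

Write $u_+=Q/Q'$, where $Q,Q'$ are forms of the same degree $q$ on $\PP^r$ and $Q'(p_+)\ne0$. Then $Q'$ does not vanish identically on $\nu_n(\Ct)$. Hence $\deg a_n\le q\deg f^n(C)=O(\lambda^n)$. Likewise $h(a_n(x))\le q\,h(\nu_n(x))+O(1)$ for all but finitely many $x$, with an implied constant independent of $n$. The same goes for $b_n$. By Lemma \ref{lem:height} and our assumption, there is therefore a constant $B$, \emph{independent of $n$}, such that for each $n$ infinitely many points $x$ satisfy both $h(a_n(x))\le B$ and $h(b_n(x))\le B$.

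Fix positive integers $i,j$, and apply Lemma \ref{lem:zhang} to $(a_n^i,b_n^j)$. For every complex embedding, the function $g_n=\log\max(1,|a_n|^i,|b_n|^j)$ satisfies
\begin{equation}\label{eq:energy}
\int g_n\,dd^cg_n=O(\lambda^n).
\end{equation}
For $i=j=1$ we have $\phi(o)=[0:1:w_n(0)]$ and $\ord_o\Delta=m_n\asymp\lambda^n$, so the same lemma gives
\begin{equation}\label{eq:bounded}
h(w_n(0))=O(1).
\end{equation}

\smallskip
{\bf Step 2}: for every embedding $\tau:\Qb\to\C$, the functions $\lambda^{-n}\log|b_n/a_n|$ tend to $0$ uniformly near $o$.

We work over $\C$ by means of $\tau$. The fixed point $p_+$ is attracting. So if $\DD$ is a small coordinate disk centered at $o$, all the sets $\nu_n(\DD)$, $n\ge1$, lie in a neighborhood of $p_+$ on which $u_+$ is holomorphic, $u_+$ vanishes only on $\partial$, and $\log|U_+|$ is bounded. We may assume that $\DD\cap\nu^{-1}(\partial)=\{o\}$. Then $\eta_n=\log|t^{m_n}a_n|$ is harmonic on $\DD$, and
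$$\sum_j\chi_j\eta_{n+j}=-\log|U_+\circ\nu_n|$$
is uniformly bounded. It follows that $\lambda^{-n}\eta_n$ converges locally uniformly to a harmonic function $\eta^+$. Indeed, if $\deg\chi=1$ this is a telescoping sum. If $\deg\chi=2$, apply the same argument to $\eta_{n+1}-\lambda'\eta_n$ and use $|\lambda'|<\lambda$.

Doing the same with $b_n$, we get that locally uniformly on $\DD^*=\DD\setminus\{o\}$,
\begin{align*}
\lambda^{-n}\log|a_n|&\longrightarrow G^+=-m\log|t|+\eta^+,\\
\lambda^{-n}\log|b_n|&\longrightarrow G^-=-m\log|t|+\eta^-.
\end{align*}
Shrink $\DD$ so that $G^+$ and $G^-$ are positive. We have to show that $\eta^+=\eta^-$. As $G^+/G^-$ tends to $1$ at $o$, it suffices to prove that this ratio is constant.

Suppose it is not, and choose a rational number $j/i$ strictly between two of its values. The function $g=\max(iG^+,jG^-)$ is positive and subharmonic on $\DD^*$. It agrees with each of the distinct harmonic functions $iG^+$ and $jG^-$ on a non-empty open set, so it is not harmonic. Thus $\int\rho\,g\,dd^cg>0$ for some test function $0\le\rho\le1$ on $\DD^*$. Since $\lambda^{-n}g_n\to g$ locally uniformly, we obtain
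$$\liminf_{n\to\infty}\lambda^{-2n}\int g_n\,dd^cg_n\ge\int\rho\,g\,dd^cg>0,$$
which contradicts \eqref{eq:energy}.

\smallskip
{\bf Step 3}: each $w_n$ is constant.

Fix $l\ge1$, and let $c_n\in\Qb$ be the coefficient of $t^l$ in $\log(w_n/w_n(0))$. By \eqref{eq:rec} this sequence is $\chi$-recurrent, so
$$c_n=\sum_\xi\alpha_\xi\,\xi^n,$$
where $\xi$ runs over the roots of $\chi$ in $\Qb$ and $\alpha_\xi\in\Qb$. By \eqref{eq:approx}, for large $n$ the number $c_n$ is also the coefficient of $t^l$ in $\log(b_n/a_n)$. Step 2 and the Cauchy estimates for harmonic functions then show that $\tau(c_n)=o(\lambda^n)$ for \emph{every} embedding $\tau$. Given a root $\xi$, the irreducibility of $\chi$ allows us to choose $\tau$ with $\tau(\xi)=\lambda$. For this choice $\lambda^{-n}\tau(c_n)\to\tau(\alpha_\xi)$, so $\alpha_\xi=0$. Hence $c_n=0$ for all $n$.

\smallskip
{\bf Step 4}: each $w_n$ is a root of unity.

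By \eqref{eq:bounded} and Northcott's theorem, the sequence $w_n\in\LL^\times$ takes finitely many values. For each place $v$, the sequence $\log|w_n|_v$ is thus $\chi$-recurrent with finitely many values. The roots of $\chi$ are real, have distinct moduli, and differ from $0$ and $\pm1$, so this sequence vanishes identically. Kronecker's theorem concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:zhang}]
Let $\overline L$ be the pull-back by $\phi$ of $\OO(1)$ with its standard metrics. It is an ample line bundle with a continuous semi-positive adelic metric, and its height function is $h\circ\phi$. Zhang's inequality \cite[Theorem 1.10]{Z95} states that the essential minimum of this height is at least $\overline L^2/(2\deg L)$. Therefore $\overline L^2\le2B\deg\Delta$.

The first coordinate gives a section $s$ of $L$ with divisor $\Delta$, and $-\log\|s\|_v=g_v:=\log\max(1,|a|_v,|b|_v)$. The induction formula for heights \cite{CLT} reads
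$$\overline L^2=\sum_{x\in\Ct(\Qb)}\ord_x(\Delta)\,h(\phi(x))+\sum_v\frac{[\LL_v:\Q_v]}{[\LL:\Q]}\int g_v\,c_1(\overline L)_v.$$
All terms on the right are non-negative, and at an archimedean place $c_1(\overline L)_v=dd^cg_v$ outside $\Delta$. Keeping just two terms gives the result.
\end{proof}

\section{The B\"ottcher relation over an arbitrary field}\label{sec:special}

We return to an arbitrary field $k$, with the notation of \S\ref{ss:bottcher}.

\begin{prop}\label{prop:general}
If $C$ contains infinitely many periodic points of $f$, then every $w_n$ is constant, and is a root of unity.
\end{prop}

The proof is by specialization, as in \cite[\S5]{DF}. Choose a finitely generated $\Qb$-algebra $R\subset k$ over which the following are defined: $\Xb$, the components of $\partial$, the points of $P_\pm$, the maps $f^{\pm1}$, and $\Ct$, $\nu$, $\nu_{\pm1}$, $o$, $t$, $u_\pm$. Put $S=\spec R$. After inverting finitely many elements of $R$, we may assume the following.
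\begin{itemize}
\item The points of $P_+\cup P_-$ are disjoint sections, and (A1) and (A3) hold over $S$.
\item For every $s\in S(\Qb)$, the fiber $\Xb_s$ is a completion adapted to $f_s$ with the same matrices $M_p$, the map $\nu_s$ is the normalization of the closure of a curve $C_s$, and $u_{\pm,s}$ satisfy the conclusions of Lemma \ref{lem:u}.
\item For $n=1,2$ we have $u_\pm\circ\nu_{\pm n}\in t^{m_n}R[[t]]^\times$.
\end{itemize}
These are finitely many conditions, because $(m_n)$ is determined by $m_1$ and $m_2$.

\begin{lem}\label{lem:special}
If $C$ contains infinitely many periodic points of $f$, then for every $s\in S(\Qb)$ the curve $C_s$ contains infinitely many periodic points of $f_s$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:general}]
Since $\Q\subset R$, formula \eqref{eq:phi} shows that $w_1$ and $w_2$ belong to $R[[t]]$, and that their formation commutes with specialization. Periodic points have canonical height zero. So by Lemma \ref{lem:special} and Proposition \ref{prop:key}, both series specialize to roots of unity at every $s\in S(\Qb)$.

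Their coefficients of positive order thus vanish on $S(\Qb)$, hence are zero. Their constant terms are regular functions on the irreducible variety $S$ whose values are all roots of unity. A non-constant function omits only finitely many values, so these functions are constant. We conclude by \eqref{eq:rec}.
\end{proof}

For $X=\A^2$, Lemma \ref{lem:special} is \cite[Lemma 5.3]{DF}, where it is deduced from a theorem of Shub and Sullivan. We give a direct proof, which also applies at singular points.

\begin{proof}[Proof of Lemma \ref{lem:special}]
We first show that periodic points are integral over $R$. Let $\mathcal V$ be a valuation ring of $k$ containing $R$, write its valuation multiplicatively, and put $\|x\|=\max(1,|x_1|,\dots,|x_r|)$. Any $x\in X(k)$ extends to a $\mathcal V$-point of the projective family, which avoids $P_-$ or $P_+$. By (A3),
$$\max(\|f(x)\|,\|f^{-1}(x)\|)\ge\|x\|^2.$$
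Applying this to a point of maximal norm in a periodic orbit, we see that the orbit has its coordinates in $\mathcal V$. As $\mathcal V$ is arbitrary, they lie in the integral closure $\overline R$ of $R$ in $k$.

Let $(\OO,\fn)$ be the localization of $\overline R$ at a maximal ideal above $s$; its residue field is $\Qb$. Reduction modulo $\fn$ sends the periodic points of $f$ on $C$ to periodic points of $f_s$ on $C_s$. It remains to see that this map has finite fibers.

Fix a periodic point $y$ of $f_s$. Choose an iterate $g$ of $f$ such that $g_s(y)=y$, and such that no eigenvalue of $g_s^*$ on the Zariski cotangent space at $y$ is a root of unity other than $1$. We claim that every periodic point $x$ reducing to $y$ is fixed by $g$. This is enough, since $g$ has finitely many fixed points on $C$ by Lemma \ref{lem:growth}.

Let $N$ be the period of $x$ under $g$, and let $A\subset\OO^N$ be the image of $\OO[x_1,\dots,x_r]$ under evaluation along the $g$-orbit of $x$. It is a finite $\OO$-algebra, on which $g$ induces an automorphism $\gamma$ with $\gamma^N=\mathrm{id}$. Every maximal ideal of $A$ comes from one of $\OO^N$, and the whole orbit reduces to $y$. Hence $A/\fn A$ is the ring of a finite subscheme of $X_s$ supported at $y$.

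The eigenvalues of $\gamma$ on the cotangent space of this subscheme are roots of unity and eigenvalues of $g_s^*$, so they equal $1$. Thus $\gamma$ is unipotent and of finite order on $A/\fn A$, hence trivial. Let $e=\frac1N\sum_{j=0}^{N-1}\gamma^j$. The direct summand $(1-e)A$ of $A$ vanishes modulo $\fn$, so it is zero by Nakayama's lemma. Therefore $\gamma=\mathrm{id}$, that is, $g(x)=x$.
\end{proof}

\section{Construction of the involution}\label{sec:involution}

\begin{prop}\label{prop:involution}
In the setting of \S\ref{ss:bottcher}, suppose that $X$ is normal and that every $w_n$ is a root of unity. Then $C$ is a symmetry curve of $f$.
\end{prop}

This implies Theorem \ref{thm:bogomolov} and the direct implication of Theorem \ref{thm:main}. Indeed, passing to an iterate changes neither the periodic points nor the symmetry curves, and does not increase $\hat h_f$. So by Theorem \ref{thm:abboud} we may place ourselves in the setting of \S\ref{ss:bottcher}. Then Proposition \ref{prop:general} applies if $C$ contains infinitely many periodic points, and Proposition \ref{prop:key} applies if the conclusion of Theorem \ref{thm:bogomolov} fails.

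\medskip

Put $F=(f,f^{-1})\in\aut(X\times X)$, and let $C_n=F^n(C_0)$, where $C_0=\{(x,x),\ x\in C\}$. We need three lemmas. The first is a formal variant of Xie's criterion \cite[Theorem 1.4]{xie}, and the other two adapt \cite[\S2]{GZ}.

\begin{lem}\label{lem:alg}
If every $w_n$ is a root of unity, then $\bigcup_{n\ge1}C_n$ is not Zariski dense in $X\times X$.
\end{lem}

\begin{lem}\label{lem:dim}
No $F$-periodic irreducible subvariety of $X\times X$ has dimension $1$ or $3$.
\end{lem}

\begin{lem}\label{lem:cover}
Let $f$ and $g$ be automorphisms of normal affine surfaces $X$ and $Y$, both without periodic curves. Then any non-constant morphism $\pi:Y\to X$ with $\pi\circ g=f\circ\pi$ is a covering.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:involution}]
Let $W\subsetneq X\times X$ be the Zariski closure of $\bigcup_{n\ge1}C_n$. We have $F(W)\subset W$, hence $F(W)=W$ by noetherianity. So $W$ is also the closure of $\bigcup_{n\in\Z}C_n$. The involution $\iota(x,y)=(y,x)$ maps $C_n$ to $C_{-n}$, so it preserves $W$. It also satisfies $\iota F\iota=F^{-1}$.

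The components of $W$ are periodic and have positive dimension, so they are surfaces by Lemma \ref{lem:dim}. By the same lemma the singular locus of $W$, which is $F$-invariant, is finite. Hence $C_0$ lies in a unique component $Z$. Since $\iota$ fixes $C_0$ pointwise, $\iota(Z)=Z$. Choose $n\ge1$ with $F^n(Z)=Z$.

Let $Y$ be the normalization of $Z$, let $g$ and $\sigma$ be the lifts of $F^n$ and $\iota$, and let $\pi:Y\to X$ be induced by the first projection. Then $\pi g=f^n\pi$, $\sigma^2=\mathrm{id}$ and $\sigma g\sigma=g^{-1}$. The map $Y\to Z$ is an isomorphism above the generic point of $C_0$. So the curve of $Y$ lying above $C_0$ is fixed pointwise by $\sigma$, and its image under $\pi$ is $C$. Finally $g$ has no periodic curve. In particular $g^2\ne\mathrm{id}$, so $\sigma\ne\mathrm{id}$, and $\pi$ is a covering by Lemma \ref{lem:cover}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:alg}]
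By \eqref{eq:rec} there is $N\ge1$ such that $w_n^N=1$ for all $n$. Let $(\widehat\OO,\fm)$ be the completed local ring of $\Xb\times\Xb$ at $(p_+,p_-)$, a ring of power series in four variables. The non-zero element
$$\Psi(x,y)=\varphi_+(x)^N-\varphi_-(y)^N\in\fm$$
vanishes on the germ at $o$ of each of the maps $\psi_n=(\nu_n,\nu_{-n})$, $n\ge1$.

Let $L=\OO(H)\boxtimes\OO(H)$. By Lemma \ref{lem:growth} there is an integer $K$ such that
$$\deg\psi_n^*L<K\ord_o(\psi_n^*\fm)\quad\text{for all }n\ge1.$$
As $j\to\infty$ we have $h^0(L^{\otimes j})\asymp j^4$, whereas $\widehat\OO/((\Psi)+\fm^{Kj})$ has dimension $O(j^3)$. So for some $j$ there is a non-zero section $Q$ of $L^{\otimes j}$ whose germ belongs to $(\Psi)+\fm^{Kj}$. The order of $\psi_n^*Q$ at $o$ then exceeds the degree of $\psi_n^*L^{\otimes j}$. Hence $Q$ vanishes on $C_n$ for every $n\ge1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dim}]
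A periodic curve of $F$ would project to a periodic curve of $f$ in one of the factors, contradicting Lemma \ref{lem:growth}.

Suppose that $F^l(Z)=Z$ and $\dim Z=3$. The second projection of $Z$ is not a point, and its closure is not a periodic curve, so it is dense. Hence some fiber $Z_y=\{x,\ (x,y)\in Z\}$ has a one-dimensional component $\Gamma$. For every $n$, the curve $f^{ln}(\Gamma)$ is a component of $Z_{f^{-ln}(y)}$, which is a linear section of $Z\subset\A^{2r}$. B\'ezout's inequality gives $\deg f^{ln}(\Gamma)\le\deg Z$, which again contradicts Lemma \ref{lem:growth}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cover}]
The closure of $\pi(Y)$ is $f$-invariant, so $\pi$ is dominant. The finitely many curves contracted by $\pi$ are permuted by $g$, so there are none. By Zariski's main theorem, $Y$ is an open subset of the normalization $Y'$ of $X$ in $k(Y)$, and $g$ extends to $Y'$. Since $Y$ is affine, $Y'\setminus Y$ is a union of curves. Their images in $X$ are periodic, so $Y=Y'$ and $\pi$ is finite. By purity, the branch locus of $\pi$ in $X_\reg$ is a union of curves. It is $f$-invariant, hence empty.
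\end{proof}

\section{Reversible automorphisms}\label{sec:reversible}

Dynamical degrees are invariant under finite semi-conjugacies, and a covering maps infinitely many periodic points to infinitely many periodic points. The next proposition therefore completes the proof of Theorem \ref{thm:main}.

\begin{prop}\label{prop:converse}
Let $f$ be a loxodromic automorphism of a normal affine surface $X$, and let $\sigma$ be an involution of $X$ with $\sigma f\sigma=f^{-1}$.

Then every curve $C$ fixed pointwise by $\sigma$ contains infinitely many periodic points of $f$.
\end{prop}

For $X=\A^2$ this is \cite[Proposition 7.1]{DF}. We follow the algebraic proof given there, with the Hodge index theorem in place of B\'ezout's theorem. It rests on the following theorem of Arnol'd \cite{arnold,SY}: if $f$ is a germ of biholomorphism of $(\C^2,0)$ and $D$ is a germ of curve such that the intersection multiplicities of $D$ and $f^n(D)$ at $0$ are finite for all $n\ge1$, then they are bounded.

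\begin{proof}
Suppose that $C$ contains only finitely many periodic points. Embedding a field of definition into $\C$, we may assume that $k=\C$. Replace $f$ by an iterate, choose an adapted completion $\Xb$, and let $X'\to\Xb$ be its minimal resolution. Both $f$ and $\sigma$ lift to automorphisms of $X'\setminus\partial$. Let $D_n\subset X'$ be the strict transform of the closure of $f^n(C)$. These curves are pairwise distinct. The set $\Sigma$ of periodic points on $D_0\setminus\partial$ is finite, and passing to a further iterate we assume that they are all fixed.

If $n\ge1$ and $x\in(D_0\cap D_{-n})\setminus\partial$, then $f^{-n}(x)=\sigma f^n\sigma(x)=f^n(x)$, so $x\in\Sigma$. By Arnol'd's theorem, the total intersection multiplicity of $D_0$ and $D_{-n}$ outside $\partial$ is bounded. For large $n$ we have $D_{\pm n}\cap\partial\subset P_\pm$, so $D_n$ and $D_{-n}$ do not meet on $\partial$. Applying $f^{-n}$, we conclude that the intersection numbers $D_n\cdot D_{-n}$ are bounded.

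On the other hand, the pull-back of $H$ to $X'$ is big, so it is numerically the sum of an ample $\Q$-divisor $A$ and an effective one. Thus $A\cdot D_{\pm n}\le H\cdot D_{\pm n}=O(\lambda^n)$ for large $n$. Along a subsequence, the numerical classes $\lambda^{-n}D_{\pm n}$ therefore converge to classes $\theta_\pm$, which are nef because the $D_n$ are distinct irreducible curves. By Lemma \ref{lem:growth}, $D_{\pm n}$ has multiplicity at least $c\lambda^n$ at a point $p_\pm$ independent of $n$. Hence $D_{\pm n}\cdot D_{\pm n'}\ge c^2\lambda^{n+n'}$ for large $n\ne n'$, and $\theta_\pm^2\ge c^2$. The Hodge index theorem gives $\theta_+\cdot\theta_-\ge c^2$. So $D_n\cdot D_{-n}$ is unbounded, a contradiction.
\end{proof}

\begin{ex}\label{ex:torus}
Coverings cannot be dispensed with in Theorem \ref{thm:main}. On $\Gm^2$, let $f(x,y)=(x^2y,x^5y^3)$, with matrix $A=\left(\begin{smallmatrix}2&1\\5&3\end{smallmatrix}\right)$. The curve $C=\{y=1\}$ contains infinitely many torsion points, which are periodic. An involution fixing $C$ pointwise is monomial, with matrix $J=\left(\begin{smallmatrix}1&\beta\\0&-1\end{smallmatrix}\right)$, $\beta\in\Z$. It reverses $f^n$ only if $\tr(JA^n)=0$. Now $A^n=\alpha A+\alpha'I$ with $\alpha\ne0$, so $\tr(JA^n)=\alpha(5\beta-1)\ne0$.
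\end{ex}

\section{Finiteness of symmetry curves}\label{sec:finite}

In this section we prove Theorem \ref{thm:finite}. Thus $k=\C$, and no covering of $X$ is isomorphic to $\Gm^2$. We freely replace $f$ by an iterate.

The group $\pi_1(X_\reg)$ is finitely generated, so $X$ has finitely many coverings of each degree, and each of them carries a lift of an iterate of $f$. Note also that $X$ is rational. Otherwise, by \cite{DiF}, $f$ would be birationally conjugate to an automorphism of a surface of Kodaira dimension zero. It would then preserve a finite volume form, which is incompatible with the attracting point $p_+$.

\medskip
{\bf Step 1}: $X$ has a maximal covering.

By Theorem \ref{thm:abboud} we may take $P_+=\{p_+\}$. Let $V$ be a small bidisk centered at $p_+$, in coordinates in which $\partial$ is a union of axes, such that $f(V)\subset V$ and $f^n\to p_+$ on $V$. Put $V^*=V\setminus\partial$. By (A3) and compactness we have $\|f^{-1}(x)\|\ge c\|x\|^2$ on $X\setminus V$, so a forward orbit avoiding $V$ is bounded. The set $\Omega_X$ of points with unbounded forward orbit is therefore the increasing union $\bigcup_nf^{-n}(V^*)$. In particular it is connected.

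Let $\pi:Y\to X$ be a Galois covering. Since $Y\not\simeq\Gm^2$, the same argument shows that $\Omega_Y$ is connected, and $\Omega_Y=\pi^{-1}(\Omega_X)$ because $\pi$ is proper. So for large $n$ the points of a given fiber above $V^*$ can be joined by paths in $\pi^{-1}(f^{-n}(V^*))$. The Galois group of $\pi$ is thus a quotient of $\pi_1(f^{-n}(V^*))\simeq\pi_1(V^*)$, which is abelian.

Hence every finite quotient of $\pi_1(X_\reg)$ factors through $H_1(X_\reg,\Z)$. This group is finite, since $X_\reg$ is rational and has no non-constant invertible function. This completes Step 1.

\medskip

If a curve contains infinitely many periodic points, so does some component of its preimage in the maximal covering. We may therefore assume that $X$ has no non-trivial covering. By Theorem \ref{thm:main}, it remains to prove the following.

\medskip
{\bf Step 2}: the involutions of $X$ reversing an iterate of $f$ form finitely many classes under conjugacy by $\langle f\rangle$.

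The Cremona group acts by isometries on an infinite-dimensional hyperbolic space, in which $f$ has an invariant axis \cite{cantat}. Let $\Gamma\subset\aut(X)$ be the stabilizer of this axis. It contains $f$ and all the involutions under consideration. Let $\Gamma_0$ be the kernel of the action of $\Gamma$ on the axis.

A theorem of Cantat \cite[Appendix]{DP} states that a subgroup of the Cremona group which contains a loxodromic element, and has an infinite normal subgroup fixing a point of the hyperbolic space, is conjugate into $\aut(\Gm^2)$. So if $\Gamma_0$ were infinite, a birational map $X\dashrightarrow\Gm^2$ would conjugate $f$ to an automorphism of the torus. Lemma \ref{lem:cover}, applied to the two projections of the normalization of its graph in $X\times\Gm^2$, would then give $X\simeq\Gm^2$. Hence $\Gamma_0$ is finite.

Translation lengths are logarithms of dynamical degrees, and these do not accumulate at $1$, see \cite{BC}. Thus $\Gamma/\Gamma_0$ is a discrete group of isometries of the line, and $\langle f\rangle$ has finite index in $\Gamma$. Let $g$ be an iterate of $f$ generating a normal subgroup of $\Gamma$. Any involution $\sigma$ reversing an iterate of $f$ also reverses $g$, so that $g^j\sigma g^{-j}=g^{2j}\sigma$ for all $j$. As $\langle g^2\rangle$ has finitely many cosets in $\Gamma$, the theorem follows. \qed

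\section{Markov surfaces}\label{sec:markov}

We now prove Theorem \ref{thm:markov}. Fix $\kappa\ne4$. The closure of $\cM_\kappa$ in $\PP^3$ is a cubic surface meeting the plane at infinity in the triangle $\{xyz=0\}$. It is smooth, except for a node at the origin when $\kappa=0$. The first assertion of the theorem follows from Theorem \ref{thm:main} and the next lemma, which is well known (see \cite{CL}).

\begin{lem}
The regular locus of $\cM_\kappa$ is simply connected.
\end{lem}

\begin{proof}
The minimal resolution of the projective cubic is rational, hence simply connected. So it suffices to show that small loops around the three lines at infinity, and around the exceptional curve if $\kappa=0$, are null-homotopic in the regular locus of $\cM_\kappa$.

The affine line $\{x=2,\ y-z=\sqrt{\kappa-4}\}$ lies in this locus. Its closure meets the triangle once, transversally, on the side $\{x=0\}$. This takes care of the loop around that side, and of the two others by symmetry. If $\kappa=0$, the line $\{x=0,\ y=iz\}$ with the origin removed provides a homotopy between a loop around the exceptional curve and a loop around a side of the triangle.
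\end{proof}

It remains to list the involutions having a curve of fixed points. Let $s_z(x,y,z)=(x,y,xy-z)$, and define $s_x$, $s_y$ similarly. By a theorem of \`El'-Huti \cite{elhuti} (see also \cite{CL}),
$$\aut(\cM_\kappa)=W\rtimes T,$$
where $W=\langle s_x\rangle*\langle s_y\rangle*\langle s_z\rangle$, and $T\simeq\mathfrak S_4$ is generated by the permutations of the coordinates and the changes of two signs.

This group acts on the Cayley tree of $W$, transitively on vertices and on edges, and an involution fixes a vertex or flips an edge. Up to conjugacy, it therefore belongs to $T$, or has the form $s_z\rho$, where $\rho\in T$ preserves the $z$-axis. Such a $\rho$ commutes with $s_z$, so $\rho^2=\mathrm{id}$. Up to conjugacy in $T$ we obtain the following list.
$$
\begin{array}{l|l}
\text{image of }(x,y,z)&\text{fixed locus in }\cM_\kappa\\ \hline
(y,x,z)&x=y\\
(x,y,xy-z)&2z=xy\\
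(-x,y,z-xy)&x=0\\
(-x,-y,z)&\text{finite}\\
(-x,-y,xy-z)&\text{finite}\\
(y,x,xy-z)&\text{finite}
\end{array}
$$
So only the curves in the statement can occur.

Conversely, the quotient of $\aut(\cM_\kappa)$ by the sign changes is $\mathrm{PGL}_2(\Z)$, and the dynamical degree of an automorphism is the spectral radius of its image \cite{bers}. Each of the first three involutions $\sigma$ in the table maps to a reflection of the hyperbolic plane. Choose a conjugate $\sigma'$ of $\sigma$ whose mirror is at positive distance from that of $\sigma$. Then $f=\sigma\sigma'$ is loxodromic and is reversed by $\sigma$. By Proposition \ref{prop:converse}, every curve of fixed points of $\sigma$ contains infinitely many periodic points of $f$. This completes the proof of Theorem \ref{thm:markov}. \qed

\end{document}
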